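\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{tikz}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{informaltheorem}{Informal Theorem}

\newcommand{\PPAD}{\textup{\textsf{PPAD}}\xspace}
\newcommand{\UEOPL}{\textup{\textsf{UEOPL}}\xspace}
\newcommand{\ueopl}{\textup{\textsc{UEoPL}}\xspace}
\newcommand{\CakeCutting}{\textup{\textsc{CakeCutting}}\xspace}
\newcommand{\JordanCurve}{\textup{\textsc{JordanCurve}}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\textup{\textsf{poly}}}

\title{A Short Proof That Cutting a Cake in Three Is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

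\begin{document}
\maketitle

\begin{abstract}
In envy-free cake-cutting, an interval is to be split into contiguous pieces, one per agent, so that nobody prefers another agent's piece. Hollender, Maystre, and Risse (2026) proved that finding an $\eps$-envy-free division is \UEOPL-hard and takes $\poly(1/\eps)$ queries, already for three agents with the same non-monotone valuation. Their proof consists of two geometric reductions, with the Jordan curve problem in between.

We give a short, direct, and self-contained proof of this theorem. The hard valuation is the minimum of four explicit terms, defined by a table with four columns for each node of the input. Correctness comes down to comparing an odd value with an even one. The proof gives an $\Omega(\eps^{-1/4})$ query lower bound for randomized algorithms, and it also recovers the \UEOPL-hardness of the Jordan curve problem.
\end{abstract}

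\section{Introduction}

Cake-cutting, which goes back to Steinhaus~\cite{Ste48}, asks how to share the interval $[0,1]$ among agents who value its parts differently. A division is \emph{connected} if every agent receives one interval, and \emph{envy-free} if no agent would rather have somebody else's interval. For continuous nonnegative valuations, a division with both properties exists~\cite{Str80,Woo80,Su99}. The computational question is whether one can be found, up to envy $\eps$, at a cost polynomial in $\log(1/\eps)$. For a fixed number of agents, the following is known.
\begin{itemize}
\item With two agents, binary search implements cut-and-choose.
\item With monotone valuations, there are efficient algorithms for three~\cite{DQS12}, four~\cite{HR25}, and five agents~\cite{MS26,FHLT26}. From seven agents on the problem is \UEOPL-hard, even for additive valuations~\cite{MS26}.
\item Without monotonicity, the problem is \PPAD-complete for four agents~\cite{HR25}. The remaining case of three agents was shown to be hard by Hollender, Maystre, and Risse~\cite{HMR26}.
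\end{itemize}
We give a new proof of this last result.

\begin{informaltheorem}[\cite{HMR26}]
For three agents who share one non-monotone valuation, finding a connected $\eps$-envy-free division is \UEOPL-hard and takes $\poly(1/\eps)$ queries.
\end{informaltheorem}

The class \UEOPL~\cite{FGMS20} is a subclass of \PPAD. Its defining problem asks for the end of an exponentially long line along which a potential increases. It contains Simple Stochastic Games, and it is hard under cryptographic assumptions~\cite{HY20,FGMS20}.

The proof in~\cite{HMR26} passes through the Jordan curve problem of Adler, Daskalakis, and Demaine~\cite{ADD16}, which asks for an intersection of two curves joining opposite corners of a square. A first reduction routes two curves through a system of checkpoints, with the odd rows of the input assigned to one curve and the even rows to the other. A second reduction shrinks and extends the curves, defines a valuation on a fine two-dimensional grid, interpolates it, and confines the cuts to small windows where they can be rounded and decoded. We know of no other proof. Mackenzie and Suzuki~\cite{MS26} use the first reduction for their seven-agent results, as a black box for \UEOPL-hardness and in adapted form for their query bound.

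Our proof needs no planar routing, two-dimensional interpolation, or rounding. It rests on two observations. First, it is enough to record the \emph{predecessor} of each node in the value of the left piece and its \emph{successor} in the value of the right piece, while the middle piece acts as a switch. Every node is then treated alike. Second, a minimum of four terms combines these three roles into one valuation that is continuous and vanishes on empty pieces.

Two ideas come from~\cite{HMR26}: equality of the three values can express two equations in the two cuts, and a line can be encoded by detours that reach back to a node's predecessor and ahead to its successor. Our ramps are one-sided versions of their detours. Keeping two non-monotone functions at the same level is the classical mountain-climbing problem~\cite{Whi66}. The query bound uses a standard hidden-path argument, in the tradition of Aldous~\cite{Ald83}; see also~\cite{HY20,MS26}.

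The same table also reproves the second lower bound of~\cite{HMR26}, as we show in Section~\ref{sec:jordan}.

\begin{informaltheorem}[\cite{HMR26}]
Finding an intersection of two crossing curves is \UEOPL-hard.
\end{informaltheorem}

Both problems lie in \PPAD~\cite{DQS12,ADD16}. We do not narrow the gap between \UEOPL and \PPAD for either of them.

\section{Preliminaries}

\subsection{Cake cutting}

We use the model of~\cite{HR25,HMR26}. A \emph{valuation} is a function $v\colon[0,1]^2\to[0,1]$, where $v(a,b)$ is the value of the piece $[a,b]$ and $v(a,b)=0$ for $b\le a$. Valuations are normalized to be $1$-Lipschitz, that is, $|v(a,b)-v(a',b')|\le|a-a'|+|b-b'|$.

\paragraph{Envy-freeness.}
A connected division among three agents is given by cuts $0\le c_1\le c_2\le1$ and an assignment of one piece to each agent. It is \emph{$\eps$-envy-free} if no agent values another piece more than $\eps$ above its own. When all agents have the valuation $v$, this says that $v(0,c_1)$, $v(c_1,c_2)$, and $v(c_2,1)$ are within $\eps$ of one another. We write \CakeCutting for the problem of finding such cuts.

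\paragraph{Query and computational complexity.}
In the query model, an algorithm learns $v(a,b)$ for pairs $(a,b)$ of its choice and pays only for these queries. In the Turing machine model, the input consists of $\eps$, written in binary, and a polynomial-time machine that evaluates $v$ at rational points.

\subsection{Unique end of potential line}

The class \UEOPL consists of the search problems that reduce in polynomial time to \ueopl. As in~\cite{HMR26}, we use the grid form of this problem~\cite{FGMS20,GHJ24}. Let $N\ge2$ be a power of two. The input is a pair of circuits $S,P\colon[N]^2\to[N]\cup\{\bot\}$. There is an \emph{edge} from node $(i,j)$ to node $(i+1,j')$ if $S(i,j)=j'$ and $P(i+1,j')=j$. A node is \emph{active} if it has an outgoing edge, or if it lies in row $N$ and $S$ does not map it to $\bot$. The solutions are:
\begin{enumerate}
\item the node $(1,1)$, if it is inactive;
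\item an active node in row $N$;
\item an inactive node with an incoming edge;
\item an active node other than $(1,1)$ with no incoming edge;
\item two distinct active nodes in the same row.
\end{enumerate}
We assume that $(1,1)$ has an outgoing edge, since otherwise it is a solution.

\paragraph{Numbering the nodes.}
Let $n=N^2$ and number the nodes $0,\dots,n-1$ row by row, so that $(1,1)$ becomes $0$ and every edge goes from a smaller to a larger number. Regard the integers $u\ge n$ as further nodes without edges. Each node $u$ has at most one successor $u^+$ and at most one predecessor $u^-$. We set $u^+=u$ if $u$ has no outgoing edge, and $u^-=u$ if it has no incoming edge. A \emph{look-up} of $u$ returns $u^-$ and $u^+$, and takes $O(1)$ evaluations of $S$ and $P$.

Call a node \emph{live} if it is an endpoint of an edge. A \emph{witness} is one of the following:
\begin{enumerate}
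\item[(W1)] a live node with no outgoing edge;
\item[(W2)] a live node other than $0$ with no incoming edge;
\item[(W3)] a live node $z$ and an edge $(u,w)$ with $u<z<w$.
\end{enumerate}
Every witness yields a solution. Indeed, (W1) is a solution of type 2 or 3, and (W2) is one of type 4. In case (W3), if $z$ or $w$ has no outgoing edge, then we have (W1). Otherwise $u$, $z$, and $w$ are active. As $u$ and $w$ lie in consecutive rows, $z$ shares a row with one of them, which gives type 5.

\section{A Direct Reduction from \ueopl to \CakeCutting}

The following is Theorem~3.1 of~\cite{HMR26}, with the query bound made explicit.

\begin{theorem}\label{thm:main}
For three agents with identical (non-monotone) valuations and $\eps$ given in binary, \CakeCutting is \UEOPL-hard. In the query model, every randomized algorithm that succeeds with probability at least $2/3$ needs $\Omega(\eps^{-1/4})$ queries.
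\end{theorem}

We derive it at the end of the section from a single reduction.

\begin{theorem}\label{thm:reduction}
There is a polynomial-time reduction from \ueopl on the $N\times N$ grid to \CakeCutting with three identical agents and $\eps=1/(32N^4)$. Evaluating the valuation takes $O(1)$ look-ups, and so does turning an $\eps$-envy-free division into a witness.
\end{theorem}

\paragraph{High-level idea.}
Let $s$ and $t$ be the lengths of the left and right pieces. These pieces will be worth $f(s)$ and $g(t)$, so envy-freeness forces $f(s)\approx g(t)$. Each edge $(u,w)$ gives $f$ a \emph{ramp} from level $2u+1$ to level $2w+1$, and gives $g$ a ramp from $2u$ to $2w$. The middle piece is too valuable if either cut is on a ramp, and worthless if neither is near one. So one cut must sit just beside a ramp, say at level $f(s)=2z+1$, and the other must reach that level while staying off the ramps. If there is a single line and it continues past $z$, this is impossible, because $g$ meets level $2z+1$ only on the ramp of the edge leaving $z$. See Figure~\ref{fig:example}.

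\paragraph{Construction of the valuation function.}
Give node $0$ the fictitious predecessor $0^-:=-1/2$, whose purpose is to make $f$ start at level $0$. We define two \emph{levels} $f,g$ and two \emph{switches} $\alpha,\beta$ by the following table, with one block of four columns for each node $u\ge0$. Brackets denote $0/1$ indicators.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
\text{argument} & 4u-1 & 4u & 4u+1 & 4u+2\\ \hline
f      & 2u^-+1 & 2u^-+1       & 2u+1         & 2u+1\\
\alpha & 0      & [u^-\ne u]   & [u^-\ne u]   & 0\\ \hline
g      & 2u     & 2u           & 2u^+         & 2u^+\\
\beta  & 0      & [u^+\ne u]   & [u^+\ne u]   & 0
\end{array}
\]
Interpolate each row linearly between consecutive integers and restrict it to $[0,\infty)$. We call the interval $[4u+2,4u+3]$ the \emph{link} from $u$ to $u+1$. Both switches vanish on links.

Let $H=2n$, $T=4n-1$, and $M=8n$. We work on the cake $[0,M]$ and rescale it later. For $0\le a\le b\le M$, define
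\begin{equation}\label{eq:V}
V(a,b)=\min\Bigl\{\,f(b),\;\; g(M-a),\;\; H\cdot\max\{\alpha(a),\beta(M-b)\},\;\; H\cdot(b-a)\,\Bigr\},
\end{equation}
and let $V(a,b)=0$ for $b<a$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.4cm,y=0.36cm,font=\small]
\begin{scope}
\draw[->] (0,0)--(15.5,0) node[right]{$s$};
\draw[->] (0,0)--(0,9.3) node[above]{$f(s)$};
\foreach \y in {1,3,5,7} \node[left] at (0,\y) {$\y$};
\foreach \x in {0,4,8,12} \node[below] at (\x,0) {$\x$};
\draw[dotted] (0,5)--(15,5);
\draw (0,0)--(1,1)--(2,1)--(3,3)--(6,3)--(7,1)--(8,1)--(9,5)--(10,5)--(11,7)--(14,7)--(15,9);
\draw[line width=2.2pt] (0,0)--(1,1) (8,1)--(9,5);
\fill (9.375,5) circle (2.4pt);
\end{scope}
\begin{scope}[shift={(19.5,0)}]
\draw[->] (0,0)--(15.5,0) node[right]{$t$};
\draw[->] (0,0)--(0,9.3) node[above]{$g(t)$};
\foreach \y in {2,4,6,8} \node[left] at (0,\y) {$\y$};
\foreach \x in {0,4,8,12} \node[below] at (\x,0) {$\x$};
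\draw[dotted] (0,5)--(15,5);
\draw (0,0)--(1,4)--(2,4)--(3,2)--(6,2)--(7,4)--(10,4)--(11,6)--(14,6)--(15,8);
\draw[line width=2.2pt] (0,0)--(1,4);
\fill (10.5,5) circle (2.4pt);
\end{scope}
\end{tikzpicture}
\caption{The levels for $N=2$ and the single edge $(0,2)$. The ramps, where a switch equals $1$, are bold. The dots mark the envy-free division. Its level $5=2\cdot2+1$ identifies node $2$ as the end of the line.}
\label{fig:example}
\end{figure}

\begin{claim}\label{clm:table}
The four functions have the following properties.
\begin{enumerate}
\item We have $f(0)=g(0)=0$, $\alpha=\beta=1$ on $[0,1]$, and $f\ge1$ on $[1,\infty)$. The levels are nonnegative and $H$-Lipschitz. The switches lie in $[0,1]$ and are $1$-Lipschitz.
\item We have $f,g\le H-1$ on $[0,T-1]$, $f,g\ge H$ on $[T,\infty)$, and $\alpha=\beta=0$ on $[T-1,\infty)$.
\item If $0<\alpha(s)<1$, then $f(s)=2z+1$ for a live node $z$. If $0<\beta(t)<1$, then $g(t)=2z$ for a live node $z$.
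\item Outside the links, $f$ is an odd integer wherever $\alpha<1$, and $g$ is an even integer wherever $\beta<1$.
\end{enumerate}
\end{claim}

\begin{proof}
Items 1 and 2 are read off the table. The blocks of the nodes $u<n$ end at $T-1$ and have levels in $[0,H-1]$. From $T-1$ on, the switches vanish and each link raises both levels by $2$.

For items 3 and 4, consider the three unit intervals in the block of $u$. On the first and the last, $f$ equals $2u^-+1$ and $2u+1$, respectively. On the middle one, either $\alpha=1$, or $\alpha=0$ and $f=2u+1$. Moreover, $\alpha$ is fractional only on the first and the last, and only if $u^-\ne u$. In that case $u^-$ and $u$ are live, with the exception of the fictitious $0^-$, whose interval $[-1,0]$ has been discarded. The argument for $g$ and $\beta$ is the same.
\end{proof}

\paragraph{Correctness.}
Consider a division of $[0,M]$ into the pieces $[0,s]$, $[s,M-t]$, and $[M-t,M]$. We first show that the valuation enforces the behavior described above.

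\begin{claim}\label{clm:switch}
If the values of the three pieces under $V$ pairwise differ by less than $1$, then
\begin{equation}\label{eq:star}
|f(s)-g(t)|<1 \qquad\text{and}\qquad 0<\max\{\alpha(s),\beta(t)\}<1.
\end{equation}
\end{claim}

\begin{proof}
We use items 1 and 2 of Claim~\ref{clm:table}. For the left piece, the four terms in~\eqref{eq:V} are $f(s)$, $g(M)\ge H$, $H$, and $Hs\ge f(s)$. So the left piece is worth $\min\{f(s),H\}$. Likewise, the right piece is worth $\min\{g(t),H\}$. Write $\mu=\max\{\alpha(s),\beta(t)\}$. The middle piece is worth at most $H\mu$.

No piece is worth $H$. Otherwise both outer pieces would be worth more than $H-1$, so that $s,t>T-1$ and $\mu=0$, and the middle piece would be worthless.

Hence the outer pieces are worth $f(s)$ and $g(t)$, which gives the first inequality, and $s,t<T$. Then $M-s$ and $M-t$ exceed $T$, and $M-s-t>1$. For the middle piece, the first, second, and fourth terms in~\eqref{eq:V} are therefore at least $H$, so it is worth exactly $H\mu$. In particular, $\mu<1$. Finally, if $\mu=0$, then $s>1$, and the left piece is worth at least $1$ while the middle piece is worthless. So $\mu>0$.
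\end{proof}

It remains to decode such a pair $(s,t)$.

\begin{lemma}\label{lem:decode}
Any $s,t\ge0$ that satisfy~\eqref{eq:star} yield a witness, using $O(1)$ look-ups.
\end{lemma}

\begin{proof}
Both $\alpha(s)$ and $\beta(t)$ are less than $1$, and one of them is positive. We use items 3 and 4 of Claim~\ref{clm:table}.

Suppose that $\alpha(s)>0$. Then $f(s)=2z+1$ for a live node $z$, and so $2z<g(t)<2z+2$. As $g(t)$ is not an even integer, $t$ lies on a link, say from $u$ to $u+1$. There $g$ runs from $2u^+$ to $2u+2$.
\begin{itemize}
\item If $u^+=u$, then $z=u$. So $z$ has no outgoing edge, which is (W1).
\item Otherwise $2u+2\le g(t)\le2u^+$. So $u<z<u^+$, which is (W3).
\end{itemize}

Suppose that $\beta(t)>0$. Then $g(t)=2z$ for a live node $z$, and so $2z-1<f(s)<2z+1$. As $f(s)$ is not an odd integer, $s$ lies on a link, say from $w-1$ to $w\ge1$. There $f$ runs from $2w-1$ to $2w^-+1$.
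\begin{itemize}
\item If $w^-=w$, then $z=w$. So $z\ne0$ has no incoming edge, which is (W2).
\item Otherwise $2w^-+1\le f(s)\le2w-1$. So $w^-<z<w$, which is (W3).\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Every term in~\eqref{eq:V} is nonnegative and $H$-Lipschitz, the third is at most $H$, and the fourth vanishes for $a=b$. Hence
\[
v(a,b):=\frac{V(Ma,Mb)}{HM}
\]
is a $1$-Lipschitz valuation on $[0,1]$. Each of $f,g,\alpha,\beta$ is determined at any point by two adjacent columns of the table, so $v$ can be evaluated exactly in polynomial time with $O(1)$ look-ups. Let $\eps=1/(2HM)=1/(32N^4)$. If $(c_1,c_2)$ is $\eps$-envy-free for $v$, then for $s=Mc_1$ and $t=M(1-c_2)$ the three values under $V$ are within $1/2$ of one another. Claim~\ref{clm:switch} and Lemma~\ref{lem:decode} now give a witness, and thus a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
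The \UEOPL-hardness is immediate from Theorem~\ref{thm:reduction}. For the query bound, take the largest power of two $N$ with $32N^4\le1/\eps$. By Theorem~\ref{thm:reduction}, it suffices to show that finding a witness takes $\Omega(N)$ look-ups.

Let $u_1=0$, choose $u_i$ uniformly from row $i$, independently for $i=2,\dots,N$, and let the edges be the pairs $(u_i,u_{i+1})$. The only witness is $u_N$. Fix the coins of an algorithm that makes at most $q<N$ look-ups, counting its output as the last one. Consider a modified run in which the $k$th look-up is answered truthfully if it lies in the first $k$ rows, and with ``no edges'' otherwise. The $k$th answer then depends only on $u_1,\dots,u_{k+1}$, so the $k$th look-up depends only on $u_1,\dots,u_k$. It therefore hits some $u_i$ with $i>k$ with probability at most $1/N$. If this never happens, the modified run is the true run and $u_N$ is never looked up. So the algorithm succeeds with probability at most $q/N$.
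\end{proof}

\section{A Lower Bound for the \JordanCurve Problem}\label{sec:jordan}

This section is not needed for Theorem~\ref{thm:main}. In \JordanCurve~\cite{ADD16,HMR26}, two circuits give the positions over time of two walks on the grid $\{0,\dots,D-1\}^2$. In each time step, a walk stays put or moves to a neighboring point. The red walk goes from $(0,0)$ to $(D-1,D-1)$, and the blue walk from $(0,D-1)$ to $(D-1,0)$. The task is to find a time on each walk at which they occupy the same point.

\begin{theorem}[\cite{HMR26}]
\JordanCurve is \UEOPL-hard, even for walks with $O(D^2)$ time steps.
\end{theorem}

\begin{proof}
Let $D=4n$ and consider the curves
\[
R(t)=\bigl(g(t),\,2-2\beta(t)\bigr),\qquad B(s)=\bigl(f(s),\,1+(D-2)\,\alpha(s)\bigr).
\]
They start at $(0,0)$ and $(0,D-1)$. Follow each until it first reaches column $D-1$, where $R$ has height $2$ and $B$ has height $1$. Then lead $R$ straight up and $B$ straight down to their corners. These final segments create no intersection.

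Between consecutive integer arguments, a level and its switch never both change. So each curve consists of $O(n)$ horizontal or vertical segments between grid points. Allot $D$ time steps to each segment, moving at unit speed and then waiting. The resulting walks are computable in polynomial time. At a common point we have $f(s)=g(t)$ and $(D-2)\alpha(s)+2\beta(t)=1$. This implies~\eqref{eq:star}, and Lemma~\ref{lem:decode} gives a witness.
\end{proof}

\small
\begin{thebibliography}{FGMS20}

\bibitem[ADD16]{ADD16}
A.~Adler, C.~Daskalakis, and E.~D. Demaine.
The complexity of Hex and the Jordan curve theorem.
In \emph{Proceedings of ICALP}, 2016.

\bibitem[Ald83]{Ald83}
D.~Aldous.
Minimization algorithms and random walk on the $d$-cube.
\emph{Annals of Probability}, 11(2), 1983.

\bibitem[DQS12]{DQS12}
X.~Deng, Q.~Qi, and A.~Saberi.
Algorithmic solutions for envy-free cake cutting.
\emph{Operations Research}, 60(6), 2012.

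\bibitem[FGMS20]{FGMS20}
J.~Fearnley, S.~Gordon, R.~Mehta, and R.~Savani.
Unique end of potential line.
\emph{Journal of Computer and System Sciences}, 114, 2020.

\bibitem[FHLT26]{FHLT26}
A.~Filos-Ratsikas, A.~Hollender, M.~Latifian, and G.~Tyrovolas.
Envy-free cake-cutting for five agents.
arXiv:2611.33149, 2026.

\bibitem[GHJ$^+$24]{GHJ24}
M.~G\"o\"os, A.~Hollender, S.~Jain, G.~Maystre, W.~Pires, R.~Robere, and R.~Tao.
Separations in proof complexity and TFNP.
\emph{Journal of the ACM}, 71(4), 2024.

\bibitem[HMR26]{HMR26}
A.~Hollender, G.~Maystre, and K.~Risse.
On cutting cakes and crossing curves.
arXiv:2606.13980, 2026.

\bibitem[HR25]{HR25}
A.~Hollender and A.~Rubinstein.
Envy-free cake-cutting for four agents.
\emph{Journal of the ACM}, 2025. Preliminary version in FOCS 2023.

\bibitem[HY20]{HY20}
P.~Hub\'a\v{c}ek and E.~Yogev.
Hardness of continuous local search: Query complexity and cryptographic lower bounds.
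\emph{SIAM Journal on Computing}, 49(6), 2020.

\bibitem[MS26]{MS26}
S.~Mackenzie and M.~Suzuki.
Nearly settling the complexity of connected $\eps$-envy-free cake cutting.
arXiv:2611.20890, 2026.

\bibitem[Ste48]{Ste48}
H.~Steinhaus.
The problem of fair division.
\emph{Econometrica}, 16(1), 1948.

\bibitem[Str80]{Str80}
W.~Stromquist.
How to cut a cake fairly.
\emph{American Mathematical Monthly}, 87(8), 1980.

\bibitem[Su99]{Su99}
F.~E. Su.
Rental harmony: Sperner's lemma in fair division.
\emph{American Mathematical Monthly}, 106(10), 1999.

\bibitem[Whi66]{Whi66}
J.~V. Whittaker.
A mountain-climbing problem.
\emph{Canadian Journal of Mathematics}, 18, 1966.

\bibitem[Woo80]{Woo80}
D.~R. Woodall.
Dividing a cake fairly.
\emph{Journal of Mathematical Analysis and Applications}, 78(1), 1980.

\end{thebibliography}

\end{document}
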